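# Least likely efficiencies and fluctuation relation of small machines with hidden losses

Claude

*Autonomous unpublished manuscript*

## Abstract

When all the currents of a stationary machine are measured, the fluctuation theorem makes the reversible efficiencies the least likely ones. Both the theorem and this consequence fail when some currents are hidden. We determine what replaces them for finite Markov machines with any number of measured and hidden processes, arbitrarily far from equilibrium. The measured currents obey a two-sided fluctuation relation, and the least likely efficiencies satisfy an average of the reversibility conditions of finitely many submachines. The resulting bounds are independent of the kinetics and optimal for every network. We extend the bounds to time-symmetric stepwise driving and apply them to the inference of hidden affinities and to a photoelectric device.

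## I. Introduction

The input and output of a microscopic machine fluctuate, and so does their ratio, the efficiency. At long times these fluctuations are described by a large deviation function (LDF). For stationary or time-symmetrically driven machines, the fluctuation theorem [1] places the maximum of this function at the reversible efficiency [2]. Later work examined how this picture changes with asymmetric driving [3], infinite state spaces [4], phase transitions [5] and information reservoirs [6].

Vroylandt, Bonfils and Verley [7] extended the theory to more than two processes. Their main result is that the least likely efficiencies obey a linear constraint: under time-reversal symmetry, they sum to one. This requires every process to be measured. When one process is ignored, they found that the maximum moves, and they computed the shift close to equilibrium. In general they obtained no constraint on its position, because the remaining currents satisfy no fluctuation theorem.

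Partial observation has also been studied for its own sake. An exact symmetry for a nonentropic current requires special degeneracies [8]. Fluctuation relations can be restored by modifying the observable [9] or, for currents carried by individual edges, by comparing with an auxiliary dynamics [10]. A single generic current has an effective affinity, defined by an integral fluctuation relation [11]. These constructions depend on the hidden transition rates. Bounds that do not depend on the kinetics are known for other quantities: stationary occupations [12], waiting times between visible transitions [13], and mean efficiencies [14].

Our aim is to obtain optimal bounds of this kind for the fluctuation symmetry itself and for the least likely efficiencies. The central notion is that of an *elementary submachine*, a subnetwork in which the measured currents determine all the others. Each submachine obeys an exact fluctuation theorem, and we show that the symmetry of the full machine is confined between those of its submachines.

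Section II sets up the model. Section III contains our main results: the two-sided fluctuation relation (7) and the location (13)–(15) of the least likely efficiencies. In Sec. IV we show that the bounds are optimal and find exactly which efficiencies can be least likely on a given network. Section V gives two applications. Technical steps and the extension to periodic driving are in the appendices.

## II. Thermodynamics of a machine with hidden processes

We consider a Markov jump process on a finite connected network with $n$ states. Several edges may join the same two states, for instance one per reservoir. Edge $e$ is oriented from $e^-$ to $e^+$ and is crossed forward and backward with rates

$$k_e^\pm=\kappa_e\,e^{\pm F_e/2},\qquad \kappa_e>0. \tag{1}$$

We call the prefactors $\kappa_e$ the kinetics. Local detailed balance reads

$$F_e=\sum_{i=1}^d s_{i,e}+h_e+(\delta U)_e,\qquad (\delta U)_e=U_{e^+}-U_{e^-}. \tag{2}$$

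Here $s_{i,e}$ is the entropy produced in a forward jump by the measured process $i=1,\dots,d$. The term $h_e$ collects all hidden processes, and $U$ is a state function. Summing $\pm s_{i,e}$ along a trajectory and dividing by its duration $t$ gives the measured entropy production rates $\sigma=(\sigma_1,\dots,\sigma_d)$.

Process 1 is the input. As in Ref. [7], the efficiencies $\eta=(\eta_2,\dots,\eta_d)$ are

$$\eta_i=-\sigma_i/\sigma_1,\qquad\text{so that}\qquad \sigma=\sigma_1v(\eta),\quad v(\eta)=(1,-\eta_2,\dots,-\eta_d). \tag{3}$$

A *flow* is a vector of edge currents $j=(j_e)$ with zero divergence at every state. It produces the measured rates $Sj=\sum_e s_ej_e\in\mathbb R^d$. We assume that $S$ maps the flows onto $\mathbb R^d$. This only excludes tight coupling, in which case redundant currents can be counted among the hidden ones.

An *elementary submachine* is a set $B$ of edges with three properties:

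1. It connects all the states.
2. It contains exactly $d$ independent cycles.
3. For each $\sigma$, it supports a unique flow $j^B(\sigma)$ with $Sj^B(\sigma)=\sigma$.

Such sets exist (Appendix B). The total entropy production of $j^B(\sigma)$ is linear in $\sigma$, which defines a vector $\lambda_B\in\mathbb R^d$:

$$\lambda_B\cdot\sigma=F\cdot j^B(\sigma)=\sum_i\sigma_i+h\cdot j^B(\sigma). \tag{4}$$

Let $\Lambda$ be the convex hull of the $\lambda_B$. This polytope depends on neither $\kappa$ nor $U$. Without hidden processes it is the single point $(1,\dots,1)$.

## III. Efficiency statistics with hidden processes: General approach

### A. Large deviation functions

The cumulant generating function (CGF) of the measured rates and their LDF are

$$\phi(\gamma)=\lim_{t\to\infty}\frac1t\ln\big\langle e^{t\gamma\cdot\sigma}\big\rangle,\qquad I(\sigma)=\max_\gamma\,[\gamma\cdot\sigma-\phi(\gamma)]. \tag{5}$$

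Appendix A shows that $\phi$ is analytic, strictly convex and superlinear. Hence the Gärtner–Ellis theorem applies [15], $\nabla\phi$ is onto, and $I$ is finite, convex and differentiable [16].

The efficiency LDF is

$$J(\eta)=\min_{x\in\mathbb R}I\big(x\,v(\eta)\big)\le I(0). \tag{6}$$

Indeed, an open set of efficiencies corresponds to an open cone of rates, and a compact set to a cone whose closure adds only the origin. Since $I$ is continuous, $J$ gives the large deviation lower bound for the former and the upper bound for the latter. For $d=2$, $J$ is the contracted LDF $J_{\rm ct}$ of Ref. [7].

### B. Fluctuation relation for the measured processes

Our first result is that, for all kinetics and all $\sigma$,

$$\boxed{\ \min_B\lambda_B\cdot\sigma\ \le\ I(-\sigma)-I(\sigma)\ \le\ \max_B\lambda_B\cdot\sigma\ } \tag{7}$$

The middle term is the growth rate of $\ln[P_t(\sigma)/P_t(-\sigma)]$, with both probabilities taken in the actual dynamics. For $h=0$, Eq. (7) is the usual fluctuation theorem.

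The idea of the proof is to reverse only the part of a fluctuation that carries the measured currents. We need two facts.

First (Appendix A), there is a convex function $R$ of the edge currents, *even in each edge current separately*, such that every flow $y$ satisfies

$$I(Sy)\le R(y)-\tfrac12F\cdot y. \tag{8}$$

For each $\sigma$, equality holds for some flow $j$ with $Sj=\sigma$.

Second (Appendix B), this flow can be split as

$$j=j^0+j^1,\qquad Sj^0=0,\qquad j^1=\sum_B\theta_B\,j^B(\sigma),\qquad |j_e|=|j_e^0|+|j_e^1|, \tag{9}$$

where $\theta$ is a probability vector.

Now set $j'=j^0-j^1$. This is a flow with $Sj'=-\sigma$ and $|j'_e|\le|j_e|$ on every edge. A convex function that is even in each variable is nondecreasing in the modulus of each variable, so $R(j')\le R(j)$. Therefore

$$I(-\sigma)\le R(j')-\tfrac12F\cdot j'\le R(j)-\tfrac12F\cdot j+F\cdot j^1=I(\sigma)+\sum_B\theta_B\,\lambda_B\cdot\sigma. \tag{10}$$

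This proves the upper bound in Eq. (7). Replacing $\sigma$ by $-\sigma$ gives the lower bound.

Equation (7) has a counterpart for the CGF:

$$\text{for every }\gamma\text{ there is a }\lambda\in\Lambda\text{ such that }\phi(\gamma)=\phi(-\lambda-\gamma). \tag{11}$$

To see this, write $\phi(-\lambda-\gamma)=\max_\sigma[(\lambda+\gamma)\cdot\sigma-I(-\sigma)]$. By the upper bound in Eq. (7), its maximum over $\Lambda$ is at least $\phi(\gamma)$. By the lower bound and the minimax theorem, its minimum over $\Lambda$ is at most $\phi(\gamma)$. Continuity gives Eq. (11).

For a single current with $\langle\sigma\rangle>0$, we deduce that the effective affinity of Ref. [11], the root $a^*>0$ of $\phi(-a^*)=0$, lies in $\Lambda$. Equations (5) and (7) give $a^*\langle\sigma\rangle\le I(-\langle\sigma\rangle)\le\max_B\lambda_B\langle\sigma\rangle$. Equation (11) at $\gamma=0$ shows that $\Lambda$ contains $0$ or $a^*$, so $\min_B\lambda_B\le a^*$.

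### C. Maximum of the efficiency LDF

Let $\gamma^*$ be the unique minimizer of $\phi$, and put $\lambda^*=-2\gamma^*=-2\nabla I(0)$. The convex function $x\mapsto I(xv)$ is minimal at $x=0$ exactly when its derivative vanishes there. Hence

$$J(\eta)=I(0)\iff\lambda^*\cdot v(\eta)=0. \tag{12}$$

These are the least likely efficiencies, which we denote by $\eta^*$.

Our second result, proved in Appendix B, is that $\lambda^*$ is an average over the submachines with strictly positive weights:

$$\boxed{\ \lambda^*=\sum_Bp_B\lambda_B,\qquad p_B\propto(\det M_B)^2\prod_{e\in B}g_e>0,\qquad\sum_Bp_B=1\ } \tag{13}$$

The matrix $M_B$ depends only on the network and on the increments $s_e$. The $g_e>0$ are the current-to-force ratios of the edges in the dynamics conditioned on $\sigma=0$. They are given by Eq. (A3) at $\gamma^*$.

Define the loss factor of submachine $B$ at efficiencies $\eta$ by $\ell_B(\eta)=-h\cdot j^B(v(\eta))$. By Eqs. (4), (12) and (13), the least likely efficiencies are exactly the solutions of

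$$\sum_{i=2}^d\eta_i^*+\sum_Bp_B\,\ell_B(\eta^*)=1. \tag{14}$$

For $h=0$ this is the sum rule of Ref. [7].

For one input and one output, suppose that every $\lambda_{B,2}$ is positive, as it is for small enough $h$. Submachine $B$ produces no entropy at the efficiency $\eta_B=\lambda_{B,1}/\lambda_{B,2}$. The least likely efficiency is a mean of these reversible efficiencies:

$$\eta^*=\frac{\sum_Bp_B\lambda_{B,2}\,\eta_B}{\sum_Bp_B\lambda_{B,2}},\qquad\text{hence}\qquad\min_B\eta_B\le\eta^*\le\max_B\eta_B. \tag{15}$$

We can also say when the maximum falls below the macroscopic efficiency $\bar\eta=-\langle\sigma_2\rangle/\langle\sigma_1\rangle$, as observed in Ref. [7]. Convexity gives $0=I(\langle\sigma\rangle)\ge I(0)-\lambda^*\cdot\langle\sigma\rangle/2$. For $d=2$, $\langle\sigma_1\rangle>0$ and $\lambda_2^*\ne0$, this reads

$$\lambda_2^*\,(\eta^*-\bar\eta)\,\langle\sigma_1\rangle\ge2I(0)>0. \tag{16}$$

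Thus $\eta^*<\bar\eta$ if and only if $\lambda_2^*<0$. This requires a submachine with $\lambda_{B,2}<0$, in which the hidden processes overcome the load.

## IV. Efficiency statistics with hidden processes: Varying the kinetics

### A. Optimality of the bounds

Fix the network and $s$, $h$, $U$. Choose a submachine $B$ and let $\kappa_e\to0$ for all $e\notin B$. The tilted generator converges to that of $B$, so $\phi$ converges pointwise to the CGF $\phi_B$ of $B$.

Pointwise convergence of convex functions is locally uniform, and $\phi_B$ is strictly convex and superlinear. Therefore the minimizer and the minimum of $\phi(\gamma)-\gamma\cdot\sigma$ converge. The same argument shows that $\lambda^*$ is continuous in $\kappa$.

The machine $B$ has only one submachine, itself. Equations (7) and (13) applied to it give

$$I(-\sigma)-I(\sigma)\to\lambda_B\cdot\sigma,\qquad\lambda^*\to\lambda_B. \tag{17}$$

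The two bounds in Eq. (7) are thus the exact infimum and supremum over the kinetics, for every network and every $\sigma$.

We also obtain a complete answer for the position of the maximum:

> *The efficiencies $\eta$ are least likely for some kinetics if and only if the numbers $\lambda_B\cdot v(\eta)$ take both signs or all vanish.*

Necessity follows from Eqs. (12) and (13), because every $p_B$ is positive. If all the numbers vanish, any kinetics will do. If they take both signs, so does $\lambda^*\cdot v(\eta)$ as $\kappa$ varies, by Eq. (17). It then vanishes for some $\kappa$, since the set of kinetics is connected.

This statement includes the stalled case $\lambda^*=0$, in which $\langle\sigma\rangle=0$ and $J$ is identically zero. That case can occur only if $0\in\Lambda$. In the setting of Eq. (15) it is excluded, and $\eta^*$ takes exactly the values in the open interval $(\min_B\eta_B,\max_B\eta_B)$, unless all the $\eta_B$ coincide.

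### B. Attainable linear constraints

For any positive vector $g$, let $\lambda(g)$ be the average in Eq. (13). If $U$ may vary as well as $\kappa$, the attainable vectors $\lambda^*$ are exactly the $\lambda(g)$. We only have to construct a machine for each $g$.

Put $\lambda=\lambda(g)$. By Appendix B there is a state function $u$ such that, with $f_e=F_e-\lambda\cdot s_e+(\delta u)_e$, the currents $j_e=g_ef_e$ form a flow with $Sj=0$. Define auxiliary rates

$$\tilde k_e^\pm=\frac{g_ef_e}{2\sinh(f_e/2)}\,e^{\pm f_e/2}, \tag{18}$$

with the prefactor equal to $g_e$ if $f_e=0$. Since $\tilde k_e^+-\tilde k_e^-=j_e$, the uniform distribution is stationary and the mean measured rates vanish. The corresponding CGF $\tilde\phi$ is therefore minimal at $0$.

Let $r$ be the right Perron vector of the auxiliary tilted generator at $\gamma=\lambda/2$, and take the Doob transform [17]

$$k_e^\pm=\tilde k_e^\pm\exp\big\{\pm\big[\lambda\cdot s_e/2+(\delta\ln r)_e\big]\big\}. \tag{19}$$

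These rates satisfy Eq. (2) with the same $s$ and $h$, and with $U$ replaced by $U+u+2\ln r$. Their tilted generator at $\gamma$ is similar to the auxiliary one at $\gamma+\lambda/2$, minus $\tilde\phi(\lambda/2)$ times the identity. Hence $\phi(\gamma)=\tilde\phi(\gamma+\lambda/2)-\tilde\phi(\lambda/2)$, and $\lambda^*=\lambda$.

## V. Applications

### A. Inference of hidden affinities

Equation (14) is informative even when the network is unknown. Take $d=2$ and suppose that process $i$ exchanges quanta of entropy $a_i$, with at most $N$ net quanta along any simple cycle. Let $H=\max_C|h\cdot C|$ be the largest hidden affinity of a simple cycle. Then

$$H\ge\frac{|1-\eta^*|}{c\,\big(1/|a_1|+|\eta^*|/|a_2|\big)}, \tag{20}$$

with $c=2N$. If the two processes count the crossings of two distinct edges, Eq. (20) holds with $c=1$.

To prove this, put $x=(1/a_1,-\eta^*/a_2)$. Choose a spanning tree of $B$ and write $j^B(v(\eta^*))=y_1C_1+y_2C_2$ on its fundamental cycles. The vector $y$ solves a linear system with right-hand side $x$, whose matrix is invertible and has integer entries bounded by $N$. Cramer's rule gives $|y_k|\le N(|x_1|+|x_2|)$.

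In the two-edge case, $B$ consists of the measured edges and a spanning tree, and we may take $y=x$. In both cases $|\ell_B|\le cH(|x_1|+|x_2|)$, and Eq. (14) yields Eq. (20).

The bound with $c=1$ is attained for every $\eta^*>0$. Take two cycles sharing one state, each containing one measured edge, with $h\cdot C_k=-H\,\mathrm{sgn}[(1-\eta^*)x_k]$.

### B. Photoelectric device

The device studied in Ref. [7], based on Ref. [18], has an empty state and two states $l,r$ separated by an energy $\Delta E$. Two edges connect the empty state to $l$ and $r$ through leads at temperature $T_c$ with bias $\Delta\mu$. Three parallel edges join $l$ and $r$, driven by reservoirs at $T_c$, $T_m$ and $T_h$.

The heat from $T_h$ and the work are measured, and the heat from $T_m$ is hidden. The entropy increments are $a_1$ per hot photon, $-a_2$ per transferred electron and $a_3$ per hidden photon, where

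$$a_1=\frac{\Delta E}{T_c}-\frac{\Delta E}{T_h},\qquad a_2=\frac{\Delta\mu}{T_c},\qquad a_3=\frac{\Delta E}{T_c}-\frac{\Delta E}{T_m}. \tag{21}$$

There are two submachines. Removing the $T_m$ edge gives $\lambda_B=(1,1)$. Removing the $T_c$ edge between $l$ and $r$ makes the hidden photon flux equal to the electron flux minus the hot photon flux. This gives $\lambda_B=(1-a_3/a_1,\,1-a_3/a_2)$.

The average (13) can be found explicitly. The $l\to r$ and $r\to l$ rates are $\Gamma_\nu b_\nu$ and $\Gamma_\nu(1+b_\nu)$, with $b_\nu=1/(e^{\Delta E/T_\nu}-1)$. Merging the two unmeasured parallel edges leaves the tilted generator unchanged and makes the network elementary. Hence $\lambda^*=(1-\alpha/a_1,\,1-\alpha/a_2)$ and

$$\eta^*=\frac{1-\alpha/a_1}{1-\alpha/a_2},\qquad\alpha=\frac{\Delta E}{T_c}+\ln\frac{\Gamma_cb_c+\Gamma_mb_m}{\Gamma_c(1+b_c)+\Gamma_m(1+b_m)}. \tag{22}$$

We evaluate these formulas for two cases of Ref. [7]. Both have $\Delta E=2$, $\Delta\mu=T_c=\Gamma_c=1$, $\Gamma_m=5$ and $T_h=10$.

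For the small-loss case $T_m=1.1$, Eq. (15) gives $1<\eta^*<89/81$ whatever the couplings. Equation (22) gives $\alpha\simeq0.154$ and $\eta^*\simeq1.081$, in agreement with the value $1.08$ obtained numerically in Ref. [7].

For the far-from-equilibrium case $T_m=5$, the second submachine has $\lambda_B=(1/9,-3/5)$. By Sec. IV A, the values of $\eta^*$ that no couplings can produce are exactly those in $[-5/27,\,1]$. Equation (22) gives $\alpha\simeq1.542$ and $\eta^*\simeq-0.26$. Here $\lambda_2^*<0$, so Eq. (16) explains why Ref. [7] found the maximum below the macroscopic efficiency.

## VI. Conclusion

Hidden losses leave a definite constraint on the measured fluctuations. The single vector of affinities in the fluctuation theorem is replaced by a polytope, generated by the submachines in which the measured currents determine the hidden ones. This polytope gives the optimal bounds on the asymmetry of the LDF and decides which efficiencies can be least likely. Conversely, an observed shift of the least likely efficiency bounds the hidden affinities from below.

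Our results concern long times, finite state spaces and bidirectional transitions. Appendix C extends the bounds to time-symmetric stepwise driving, without a claim of optimality. Continuously varying and time-asymmetric protocols are not covered.

## Appendix A: Cumulant generating function

We derive Eq. (8) and the properties of $\phi$ used above. Equation (8) is a form of the canonical structure of current fluctuations [19]; we give a direct proof.

Let $K_x$ be the escape rate of state $x$. The entry $W_{xy}(\gamma)$ of the tilted generator is the sum of $k_e^\pm e^{\pm\gamma\cdot s_e}$ over the jumps $x\to y$, minus $K_x$ if $x=y$. Its Perron eigenvalue is $\phi(\gamma)$, which is simple and hence analytic in $\gamma$.

Let $l,r$ be positive left and right eigenvectors with $l\cdot r=1$, and put

$$\psi_x=\sqrt{l_xr_x},\qquad u_x=\ln(r_x/l_x),\qquad f_e=F_e+2\gamma\cdot s_e+(\delta u)_e. \tag{A1}$$

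The matrix $e^{-u_x/2}W_{xy}e^{u_y/2}$ has jump entries $\kappa_ee^{\pm f_e/2}$, and $\psi$ is both a left and a right eigenvector of it. Thus $\psi$ is an eigenvector of its symmetric part, with eigenvalue $\phi$. Being positive, it is the top eigenvector. Consequently $\phi(\gamma)=\Psi(f)$, where

$$\Psi(f)=\max_{\chi\ge0,\ \|\chi\|=1}\Big[\sum_e2\kappa_e\chi_{e^-}\chi_{e^+}\cosh\frac{f_e}2-\sum_xK_x\chi_x^2\Big], \tag{A2}$$

and the maximum is attained at $\chi=\psi$. The function $\Psi$ is defined for all edge vectors and is even in each component.

Next, define

$$j_e=2\kappa_e\psi_{e^-}\psi_{e^+}\sinh\frac{f_e}2=g_ef_e,\qquad g_e>0, \tag{A3}$$

with $g_e$ defined by continuity when $f_e=0$. Such nonequilibrium conductances are used for mean currents in Ref. [20]. The vector $j$ has three properties.

1. It is a flow, because $\sum_yl_xW_{xy}r_y=\phi\,\psi_x^2=\sum_yl_yW_{yx}r_x$.
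2. It satisfies $Sj=l\cdot(\nabla W)r=\nabla\phi(\gamma)$.
3. The vector $j/2$ is a subgradient of $\Psi$ at $f$. Indeed, the bracket in Eq. (A2) at $\chi=\psi$ is convex in $f$, lies below $\Psi$, and touches it at $f$ with gradient $j/2$.

Let $R(y)=\sup_{f'}[f'\cdot y/2-\Psi(f')]$. This function is convex and even in each component. A flow $y$ is orthogonal to $\delta u$, so

$$\gamma\cdot Sy-\phi(\gamma)=\tfrac12f\cdot y-\Psi(f)-\tfrac12F\cdot y\le R(y)-\tfrac12F\cdot y. \tag{A4}$$

Maximizing over $\gamma$ gives Eq. (8). By property 3, equality holds in Eqs. (A4) and (8) for $y=j$. By property 2, this covers every $\sigma$ in the range of $\nabla\phi$.

Finally, choose flows $y^i$ such that $Sy^i$ is the $i$th unit vector. Then $2\gamma_i=(f-F)\cdot y^i$, so $\max_e|f_e|$ grows at least linearly with $|\gamma|$. A uniform $\chi$ in Eq. (A2) shows that $\phi$ is superlinear. If the convex analytic function $\phi$ were affine on a segment, it would be affine on the whole line, contradicting this growth. Hence $\phi$ is strictly convex.

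## Appendix B: Decomposition into submachines

Let $M$ be the matrix formed by the $n-1$ rows of the incidence matrix $\delta^{\mathsf T}$ left after dropping one state, followed by the $d$ rows of $S$. Then $My=(0,\sigma)$ means that $y$ is a flow with $Sy=\sigma$. By our assumptions, $M$ has full rank $n-1+d$.

The elementary submachines are exactly the sets $B$ of $n-1+d$ columns for which the submatrix $M_B$ is invertible. Indeed, invertibility forces the incidence rows to have rank $n-1$ on $B$, so that $B$ connects all states, and it gives a unique $j^B(\sigma)$. Conversely, for an elementary submachine $M_B$ is square and has trivial kernel.

*Proof of Eq. (9).* This is a conformal decomposition [21], a tool also used in Refs. [14,22]. Given a flow $j$ with $Sj=\sigma$, consider the polyhedron

$$\{y:\ My=(0,\sigma),\ \ y_ej_e\ge0\text{ for all }e,\ \ y_e=0\text{ whenever }j_e=0\}.$$

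It contains $j$ and contains no line. By the Minkowski–Weyl theorem [16], $j=j^0+j^1$, where $j^1$ is a convex combination of vertices and $j^0$ is a recession direction. Thus $Mj^0=0$, and both terms obey the sign constraints, so $|j_e|=|j_e^0|+|j_e^1|$.

The columns of $M$ on the support of a vertex are independent, since otherwise the vertex could be moved both ways along a kernel vector. Completing these columns to a basis $B$ identifies the vertex with $j^B(\sigma)$. This proves Eq. (9).

*Proof of Eq. (13).* For any $G=\mathrm{diag}(g_e)$ with positive entries, the equation

$$MG\,(F-M^{\mathsf T}z)=0 \tag{B1}$$

has a unique solution $z$. We use Jacobi's formula for weighted least squares [23], whose proof is short. Let $M^{(i)}$ be $M$ with row $i$ replaced by $F$. Cramer's rule and the Cauchy–Binet formula give

$$z_i=\frac{\det(MGM^{(i)\mathsf T})}{\det(MGM^{\mathsf T})}=\frac{\sum_B\det M_B\,\det M_B^{(i)}\prod_{e\in B}g_e}{\sum_B(\det M_B)^2\prod_{e\in B}g_e}. \tag{B2}$$

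Only invertible $M_B$ contribute. For these, $\det M_B^{(i)}=z_{B,i}\det M_B$, where $M_B^{\mathsf T}z_B=F_B$. Hence $z=\sum_Bp_Bz_B$.

Pairing $M_B^{\mathsf T}z_B=F_B$ with $j^B(\sigma)$ shows that the last $d$ components of $z_B$ are $\lambda_B$. The solution of Eq. (B1) therefore has the form $z=(-u,\lambda(g))$, which is the statement used in Sec. IV B.

At $\gamma=\gamma^*$, the flow (A3) satisfies $Sj=\nabla\phi=0$, so $MGf=0$. Shift $u$ by a constant so that it vanishes at the dropped state. Equation (A1) then reads $f=F-M^{\mathsf T}(-u,\lambda^*)$. Thus $(-u,\lambda^*)$ solves Eq. (B1), which proves Eq. (13).

## Appendix C: Time-symmetric driving

Consider strokes of durations $\tau_1,\dots,\tau_L$, run in the order $1,\dots,L,L,\dots,1$. The period is $2\tau$, with $\tau=\sum_m\tau_m$. In each stroke the rates are constant and obey Eqs. (1) and (2), with a common $U$. The edges and $\kappa,s,h$ may depend on the stroke, and the union of the networks is connected. By the first law, work done at the switching times is a sum over jumps up to a bounded term, so it fits this description.

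We define a finite *stroboscopic network* on two copies of the states. It has two kinds of edges.

- For each sequence $p=(\pi_1,\dots,\pi_L)$ of consecutive self-avoiding paths, one per stroke and possibly of length zero, an edge joins the start of $\pi_1$ in the first copy to the end of $\pi_L$ in the second.
- For each stroke and each simple cycle $C$ of that stroke, with one orientation chosen, a self-loop is attached to an arbitrary state.

The values of $F,s,h$ on these edges are the sums along the corresponding paths or cycles. We assume again that $S$ maps flows onto $\mathbb R^d$. We show that *Eq. (7), in the interior of the set where $I$ is finite, and Eqs. (12)–(16) hold with the submachines of the stroboscopic network.*

We first expand the propagator of one stroke, using the classical loop expansion [24]. Put $f^0=F+2\gamma\cdot s$ and $Q=W+c\mathbb 1$, with $c>\max_xK_x$. Let $D_A$ be the principal minor of $\mathbb 1-zQ$ on a subset $A$ of the state space $V$. The cofactor formula is

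$$[(\mathbb 1-zQ)^{-1}]_{xy}=\sum_{\pi:x\to y}z^{|\pi|}\kappa(\pi)\,e^{f^0_\pi/2}\,\frac{D_{V\setminus\pi}}{D_V}, \tag{C1}$$

where $\pi$ is self-avoiding and $\kappa(\pi)=\prod_{e\in\pi}\kappa_e$.

The minor $D_A$ is a sum over families of disjoint pieces in $A$, each piece $\omega$ contributing a factor $-q_\omega z^{|\omega|}$. A piece is one of the following:

- a state, with $q=c-K_x$;
- an edge crossed back and forth, with $q=\kappa_e^2$;
- an unoriented simple cycle, with $q=2\kappa(C)\cosh(f_C/2)$ and $f_C=f_C^0$.

We now treat the $f_C$ as independent variables. Isolating the piece that contains $x$ gives

$$\frac{D_{A\setminus x}}{D_A}=\Big[1-\sum_{\omega\ni x}q_\omega z^{|\omega|}\,\frac{D_{A\setminus\omega}}{D_{A\setminus x}}\Big]^{-1}. \tag{C2}$$

Each ratio on the right is a telescoping product of ratios of the type on the left, for smaller sets. By induction on $|A|$, all these ratios are power series in $z$ and in the $\cosh(f_C/2)$ with nonnegative coefficients.

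Replacing $z^k$ by $e^{-c\tau_m}\tau_m^k/k!$ in Eq. (C1) yields

$$(e^{\tau_mW})_{xy}=\sum_{\pi:x\to y}w_\pi\,e^{f_\pi^0/2}. \tag{C3}$$

The weight $w_\pi$ is positive and invariant under reversal of $\pi$. It is a series in the $\cosh(f_C/2)$ with nonnegative coefficients. It converges for all $f_C$, because the Taylor coefficients of a rational function grow at most exponentially. By Eq. (C2), each $\cosh(f_C/2)$ occurs with a positive coefficient in some $w_\pi$.

Put $w_p=\prod_mw_{\pi_m}$. The tilted propagators of the two half-periods are

$$P_{xy}=\sum_{p:x\to y}w_pe^{f_p^0/2},\qquad P'_{yx}=\sum_{p:x\to y}w_pe^{-f_p^0/2}.$$

The irreducible matrix $\begin{pmatrix}0&P\\P'&0\end{pmatrix}$ has Perron eigenvalue $e^{\tau\phi}$. It has the form of $W$ in Appendix A, with $w_p$ in place of $\kappa_e$ and no diagonal.

Define $\psi,u,f$ by Eq. (A1) on the stroboscopic network. Since $\delta u$ vanishes on self-loops, $f_C=f_C^0$. The same symmetrization as before gives $\phi(\gamma)=\Psi(f)$, where now

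$$\Psi(f)=\max_{\chi\ge0,\ \|\chi\|=1}\Psi_\chi(f),\qquad\Psi_\chi(f)=\frac1\tau\ln\sum_p2w_p\,\chi_{p^-}\chi_{p^+}\cosh\frac{f_p}2. \tag{C4}$$

The function $\Psi$ is even in each $f_p$ and each $f_C$. The function $\Psi_\psi$ is convex, being the logarithm of a positive sum of exponentials of linear forms.

Set $j=2\nabla\Psi_\psi(f)$. Every component $j_e$ is a positive multiple of $\sinh(f_e/2)$, so $j_e=g_ef_e$ with $g_e>0$. The three properties of Appendix A hold again:

1. The vector $j$ is a flow, by the eigenvector equations, since self-loops have no divergence.
2. Differentiating the Perron eigenvalue at fixed $l,r$ gives $\nabla\phi=\sum_e2s_e\,\partial\Psi_\psi/\partial f_e=Sj$.
3. The vector $j/2$ is a subgradient of $\Psi$ at $f$, by the convexity of $\Psi_\psi$.

A uniform $\chi$ shows that $\Psi\to\infty$ as $|f|\to\infty$. As in Appendix A, $\phi$ therefore tends to infinity and is strictly convex. The range of $\nabla\phi$ is the interior $\mathcal D$ of the domain of $I$, this set contains $0$, and $I$ is differentiable on it [16].

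Equation (8), Appendix B and Sec. III C now apply unchanged, and Eq. (10) holds for $\sigma\in\mathcal D$. Equation (10) shows that $\mathcal D=-\mathcal D$, so both bounds in Eq. (7) follow.
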